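\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{iTheorem}{Theorem}
\renewcommand{\theiTheorem}{\Alph{iTheorem}}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Heis}{\mathcal{H}eis}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{\boldsymbol{i}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Pol}{Pol}

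\begin{document}

\title[Heisenberg to Kac-Moody by localization]
{From Heisenberg to Kac-Moody categorification by localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brundan, Savage and Webster proved that a locally finite Abelian or Schurian
module category over the degenerate or quantum Heisenberg category carries a
categorical action of a Kac-Moody algebra. We give a short proof. The Heisenberg
inversion relation is rephrased as a property of two homomorphisms of
$\kk[u]$-modules, and the Kac-Moody inversion relations for the functor $E_i$ are
read off from its localization at $u=i$. One argument covers equal and distinct
colors, both signs of the weight, and both versions of the Heisenberg category.
\end{abstract}

\maketitle

\section{Introduction}

Many categories in type A representation theory come with a biadjoint pair of
functors $E$ and $F$. Examples are induction and restriction for symmetric groups,
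and tensoring with the natural module and its dual for general linear groups. The
natural transformations between composites of these functors have been axiomatized
in two ways. The first set of axioms is easy to verify in examples. The second has
a powerful structure theory, going back to Chuang and Rouquier \cite{CR}. This
article is about the passage from the first to the second.

Fix an algebraically closed field $\kk$ and a parameter $z=q-q^{-1}\in\kk$. The
\emph{Heisenberg category} $\Heis_k$ of central charge $k\in\Z$ is called
\emph{degenerate} if $z=0$ and \emph{quantum} otherwise. It originates in
\cite{K,LS} and reached its present generality in \cite{MS,Bheis,BSWq}. An action
of it on a category $\R$ provides
\begin{enumerate}
\item[(H1)] an adjoint pair $(E,F)$ of endofunctors of $\R$;
\item[(H2)] endomorphisms $x$ of $E$ and $T$ of $E^2$ satisfying the affine Hecke
relations;
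\item[(H3)] an \emph{inversion relation}, by which $EF$ and $FE$ differ by $|k|$
copies of the identity.
\end{enumerate}
The \emph{Kac-Moody 2-category} $\UU(\g)$ is due to Rouquier \cite{Rou} and to
Khovanov and Lauda \cite{KL3}. An action of it on a family of categories
$(\R_\lambda)_{\lambda\in X}$, indexed by the weights of $\g$, consists of
\begin{enumerate}
\item[(KM1)] adjoint pairs $(E_i,F_i)$, with $E_i$ raising weights by the simple
root $\alpha_i$;
\item[(KM2)] endomorphisms $y$ of $E_i$ and morphisms $\psi:E_jE_i\to E_iE_j$
satisfying the quiver Hecke relations;
\item[(KM3)] inversion relations, by which $E_iF_j$ and $F_jE_i$ differ on
$\R_\lambda$ by $\delta_{i,j}|\langle h_i,\lambda\rangle|$ copies of the identity.
\end{enumerate}
Precise definitions are in Section~\ref{s:cats}. For $i\in\kk$, put $i^\pm:=i\pm1$
in the degenerate case and $i^\pm:=q^{\pm2}i$ in the quantum case. We reprove the
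main theorem of \cite{BSW}, with the explicit formulae given in
\cite[Theorem 4.11]{BSW}; see Theorem~\ref{t:main}.

\begin{iTheorem}[Brundan--Savage--Webster]\label{t:A}
Let $\R$ be a locally finite Abelian or Schurian $\kk$-linear category with an
action of $\Heis_k$. The set $I$ of eigenvalues of $x$ is stable under
$i\mapsto i^\pm$. Let $\g=\mathfrak{sl}'_I$ be the Kac-Moody algebra of the quiver
with vertex set $I$ and arrows $i\to i^+$, and let $X$ be its weight lattice. The
bubbles of $\Heis_k$ single out Serre subcategories $\R_\lambda$ $(\lambda\in X)$
of $\R$, and the generalized eigenspaces $E_i$ and $F_i$ of $E$ and $F$ give a
canonical action of $\UU(\g)$ on $(\R_\lambda)_{\lambda\in X}$.
\end{iTheorem}

\subsection*{The inversion relation}
The difficulty in this theorem is (KM3). In \cite[Lemmas 4.8--4.10]{BSW} it is
proved in three cases. For $i\ne j$, the rightward crossing is inverted by the
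leftward one. For $i=j$ and $\langle h_i,\lambda\rangle\le0$, the bubbles acting on
an irreducible object are first expressed through two minimal polynomials. A chain
of five claims, involving both sideways crossings and the Chinese remainder
theorem, then shows that the required matrix is an epimorphism and a monomorphism.
The remaining case is reached through the opposite category.

We replace all of this by two lemmas of linear algebra, proved in
\S\ref{s:local}. For an irreducible object $L$, the dots, the rightward cup and cap
and the rightward crossing define homomorphisms of $\kk[u]$-modules
\[
FEL\xleftarrow{\ \pi\ }EFL\oplus L[u]\xrightarrow{\ \phi\ }L(u).
\]
Let $\OO_L(u)$ be the generating function of the bubbles on $L$, which has degree
$k$. By division of polynomials, (H3) on $L$ is equivalent to the statement that
\begin{center}
\emph{$\pi$ is onto, and $\phi$ maps $\ker\pi$ isomorphically onto
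$\OO_L(u)^{-1}L[u]$.}
\end{center}
This statement can be localized. Localizing at $u=i$ replaces $E$ by $E_i$ and
$\OO_L(u)$ by $(u-i)^{\langle h_i,\lambda\rangle}$. Reading the same equivalence
backwards gives (KM3) for $E_i$ and all $F_j$ at once. Leftward crossings, minimal
polynomials and opposite categories are not needed.

\subsection*{Relation to other work}
An earlier route to Kac-Moody actions is Rouquier's ``control by $K_0$''
\cite{Rou}. Since \cite{BSW}, its authors have found explicit formulae for the
second adjunction between $E_i$ and $F_i$, with resulting simplifications of the
theory \cite{BSWup}. Such formulae carry more information than Theorem~\ref{t:A};
we neither use nor recover them. There are also isomeric \cite{BSiso} and Brauer
\cite{GRS,BSWbr} analogues of the theorem. We do not revisit the converse of
Theorem~\ref{t:A} or the application to cyclotomic quotients in \cite{BSW}.

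The eigenfunctors, the definition of weights by bubbles, the formulae for the
generators and the reduction to irreducible objects all come from \cite{BSW}, but
no lemma of that paper is assumed. The passage from (H2) to (KM2) is due to Brundan
and Kleshchev \cite{BK} and Rouquier \cite{Rou}. We include a proof of it in the
required normalization, following the method of \cite{Rou,Web}. What we believe to
be new is the reformulation of the inversion relation and its localization. It has
a relative in the work of Kang and Kashiwara \cite{KK}, where the
$\mathfrak{sl}_2$ relation for cyclotomic quiver Hecke algebras is obtained from
exact sequences of polynomial modules and division by a monic polynomial. Encoding
linear maps in $\kk[u]$-modules and a transfer function is a standard device of
linear systems theory \cite[Chapter 10]{KFA}.

\section{Preliminaries}

All categories are $\kk$-linear and essentially small, and all functors are
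$\kk$-linear.

\subsection{Rational functions}
For a vector space $V$, put $V[u]:=V\otimes\kk[u]$ and $V(u):=V\otimes\kk(u)$,
viewed inside $V(\!(u^{-1})\!)$. We write $[g]_{\ge0}$ and $[g]_{<0}$ for the parts
of a series $g$ in non-negative and negative degrees, and $V(u)_{<n}$ for the space
of elements of $V(u)$ of degree less than $n$. The order of vanishing of
$f\in\kk(u)^\times$ at $i\in\kk$ is $\ord_if$.

An endomorphism $x$ of a vector space $A$ is \emph{locally finite} if each vector
is killed by a non-zero polynomial in $x$. In that case
$(u-x)^{-1}a=\sum_{r\ge0}x^ra\,u^{-r-1}$ lies in $A(u)$ for all $a\in A$. Moreover,
$A$ is the direct sum of its generalized eigenspaces $A_i$, with projections $e_i$.
We view $A$ as a $\kk[u]$-module with $u$ acting by $x$. Its localization at the
maximal ideal $(u-i)$ is $A_i$.

\subsection{Locally finite Abelian and Schurian categories}\label{s:ab}
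An Abelian category is \emph{locally finite} if its objects have finite length and
its morphism spaces are finite-dimensional. It is then equivalent to the category
of finite-dimensional comodules over a coalgebra \cite[Theorem 1.9.15]{EGNO}. A
category is \emph{Schurian} if it is equivalent to the category of modules
$V=\bigoplus_a1_aV$ with all $1_aV$ finite-dimensional, over an algebra
$D=\bigoplus_{a,b}1_aD1_b$ with orthogonal idempotents $1_a$ and all $1_aD1_b$
finite-dimensional.

Let $\R$ be of either kind. We regard its objects as vector spaces, so that a
morphism is invertible exactly when it is bijective. The following facts are
standard; see \cite[\S2]{BD}. Each object is the union of its finitely generated
subobjects. These have finite-dimensional endomorphism algebras, and $\End(L)=\kk$
for irreducible $L$. An endofunctor is \emph{sweet} if some functor is both left
and right adjoint to it. Sweet functors are exact, and preserve unions and finite
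generation. The next lemma is a variant of \cite[Lemma 2.12]{BD}.

\begin{Lemma}\label{l:dev}
Let $G$ and $G'$ be sweet endofunctors of $\R$, and let $V\in\R$.
\begin{enumerate}
\item Each irreducible subquotient of $GV$ is a subquotient of $GL$ for some
irreducible subquotient $L$ of $V$.
\item A natural transformation $G\to G'$ is invertible on $V$ if it is invertible
on all irreducible subquotients of $V$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $V$ has finite length, use exactness. In the Schurian case, fix $a$. By
adjunction, the exact functor $U\mapsto1_aGU\oplus1_aG'U$ is $\Hom(P,-)$ for a
finitely generated $P$. There is a finite filtration of $V$ whose factors are
irreducible or killed by this functor. Indeed, the image $V'$ of a non-zero map
$P\to V$ has an irreducible quotient $V'/V''$ which is not killed, and induction on
$\dim\Hom(P,V)$ applies to $V''$ and $V/V'$. This filtration gives (1) for
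subquotients not annihilated by $1_a$. In (2), it shows that $1_aGV\to1_aG'V$ is
bijective. Now let $a$ vary.
\end{proof}

\subsection{A localization principle}\label{s:local}
A \emph{system} $\cS$ consists of vector spaces $A,B,V$, locally finite
endomorphisms of $A$ and of $B$, both called $x$, and linear maps $\sigma:A\to B$,
$\eta:V\to B$ and $\eps:A\to V$ such that
\begin{equation}\label{e:system}
x\sigma-\sigma x=\eta\eps.
\end{equation}
For $n\in\Z$, let $\Sigma_n=\Sigma_n(\sigma,\eta,\eps,x)$ be the matrix
\begin{equation}\label{e:Sigma}
\begin{aligned}
\begin{bmatrix}\sigma&\eps&\eps x&\cdots&\eps x^{n-1}\end{bmatrix}^{\mathsf T}
&:A\to B\oplus V^{\oplus n}&&\text{if $n\ge0$,}\\
\begin{bmatrix}\sigma&\eta&x\eta&\cdots&x^{-n-1}\eta\end{bmatrix}
&:A\oplus V^{\oplus(-n)}\to B&&\text{if $n\le0$.}
\end{aligned}
\end{equation}
We use the same notation for morphisms in any additive category.

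Make $M:=A\oplus V[u]$ into a $\kk[u]$-module by $u\cdot(a,p):=(xa,\,up+\eps a)$.
For $p=\sum_rv_ru^r$, set
\begin{equation}\label{e:piphi}
\pi(a,p):=\sigma a+\sum_rx^r\eta v_r\in B,\qquad
\phi(a,p):=p+\eps(u-x)^{-1}a\in V(u).
\end{equation}
Both maps are $\kk[u]$-linear: $\pi$ by \eqref{e:system}, and $\phi$ because
$u(u-x)^{-1}=1+(u-x)^{-1}x$. For $f\in\kk(u)^\times$, we say that $\cS$
\emph{has type $f$} if $\pi$ is onto and $\phi$ restricts to an isomorphism
$\ker\pi\to fV[u]$.

\begin{Lemma}\label{l:type}
Let $f\in\kk(u)^\times$ have degree $-n$. Then $\cS$ has type $f$ if and only if
$\Sigma_n$ is invertible and $fV\subseteq\phi(\ker\pi)$.
\end{Lemma}

\begin{proof}
Let $W:=V(u)/V(u)_{<-n}$, let $\bar\phi:M\to W$ be induced by $\phi$, and consider
\[
(\pi,\bar\phi):M\longrightarrow B\oplus W.
\]
If $n\ge0$, then $W=Vu^{-1}\oplus\cdots\oplus Vu^{-n}\oplus V[u]$, and this map is
block triangular with diagonal blocks $\Sigma_n$ and the identity of $V[u]$. If
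$n\le0$, then $W=u^{-n}V[u]$, and the map is block triangular with diagonal blocks
$\Sigma_n$ and the identity of $u^{-n}V[u]$. So $\Sigma_n$ is invertible if and
only if $(\pi,\bar\phi)$ is bijective. This happens exactly when $\pi$ is onto and
$\phi$ maps $\ker\pi$ isomorphically onto a linear complement of $V(u)_{<-n}$.

Multiplying $V(u)=V[u]\oplus V(u)_{<0}$ by $f$ shows that $fV[u]$ is such a
complement, which proves one implication. For the other, the complement
$\phi(\ker\pi)$ is a $\kk[u]$-submodule containing $fV$. It therefore contains the
complement $fV[u]$, and so equals it.
\end{proof}

For $i\in\kk$, the spaces $A_i,B_i,V$ and the maps $e_i\sigma|_{A_i}$, $e_i\eta$,
$\eps|_{A_i}$ form a system $\cS_i$.

\begin{Lemma}\label{l:local}
If $\cS$ has type $f$, then $\cS_i$ has type $f_i:=(u-i)^{\ord_if}$.
\end{Lemma}

\begin{proof}
The module $M'=A_i\oplus V[u]$ attached to $\cS_i$ is a submodule of $M$, and its
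two maps are $\pi'=e_i\pi|_{M'}$ and $\phi'=\phi|_{M'}$. Localization is exact, so
the property of having type $f_i$ can be checked at each maximal ideal $(u-j)$ of
$\kk[u]$.

At $j=i$, the inclusion $M'\to M$ and the projection $e_i:B\to B_i$ become
isomorphisms, and $f/f_i$ becomes a unit. So the property is inherited from $\cS$.
At $j\ne i$, the modules $A_i$ and $B_i$ become zero and $f_i$ becomes a unit.
There $\pi'$ maps to the zero module, and $\phi'$ is the inclusion of the
localization of $V[u]$ into $V(u)$, as required.
\end{proof}

\section{Two diagrammatic categories}\label{s:cats}

Few relations are needed, so we write them algebraically instead of drawing them.
Products of morphisms are vertical compositions, juxtaposition with $E$ or $F$ is
horizontal composition, and strings are numbered from right to left. For example,
$x_1=Ex$ and $x_2=xE$ on $E^2$.

\subsection{The Heisenberg category}\label{s:heis}
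The following notation lets us treat the two cases together.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|ccccc}
&q&t&c(u)&\ell(u,v)&\kappa_i\\\hline
\text{degenerate}&1&1&1&v-u-1&1\\
\text{quantum}&q&t&zu&q^{-1}v-qu&i
\end{array}
\]
Observe that $\ell(u,u)=-c(u)$, and that $\ell(i,j)=0$ if and only if $j=i^+$.

The strict monoidal category $\Heis_k$ is generated by objects $E,F$ and morphisms
$x:E\to E$, $T:E^2\to E^2$, $\eta:\unit\to FE$ and $\eps:EF\to\unit$. In the
quantum case, $x$ is invertible and the ground ring is $\kk[t^{\pm1}]$. Axiom (H1)
says that $\eta$ and $\eps$ are the unit and counit of an adjunction, and (H2) is
\begin{equation}\label{e:hecke}
T^2=zT+1,\qquad T_1T_2T_1=T_2T_1T_2,\qquad x_2T-Tx_1=Tx_2-x_1T=c(x_2).
\end{equation}
Let $\bar x:F\to F$ be the mate of $x$. On $EF$ and on $FE$, we write $x$ and
$\bar x$ for the commuting endomorphisms coming from the two factors. Thus
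$x\eta=\bar x\eta$ and $\eps x=\eps\bar x$. The \emph{rotation} of $g\in\End(E^2)$
is
\begin{equation}\label{e:rot}
\rho(g):=(FE\eps)\circ(FgF)\circ(\eta EF):EF\to FE.
\end{equation}
By the interchange law, $\rho(1)=\eta\eps$ and
\begin{equation}\label{e:rules}
\rho(x_2g)=x\rho(g),\quad\rho(gx_1)=\rho(g)x,\quad
\rho(gx_2)=\bar x\rho(g),\quad\rho(x_1g)=\rho(g)\bar x.
\end{equation}
Axiom (H3) says that $\Sigma_k(\rho(T),\eta,\eps,x)$ is invertible if $k\ge0$, and
that $\Sigma_k(\rho(T^{-1}),\eta,\eps,x)$ is invertible if $k<0$. In the quantum
case one more relation fixes the role of $t$.

We quote four consequences of the definition from \cite[Theorems 1.2--1.3]{Bheis}
and \cite[\S\S2--4]{BSWq}, in the normalization of \cite[\S\S3.1--3.2]{BSW}. First,
$F$ is also left adjoint to $E$, with unit $\eta':\unit\to EF$, and $\bar x$ is
again the mate of $x$. Second, the counterclockwise bubbles are collected in a
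series $\OO(u)\in u^k+u^{k-1}\End(\unit)[\![u^{-1}]\!]$ whose inverse collects the
clockwise bubbles:
\begin{equation}\label{e:grass}
\OO(u)^{-1}=\sum_{r\ge0}b_ru^r-t\,\eps(u-x)^{-1}c(x)\eta'
\end{equation}
for certain $b_r\in\End(\unit)$, almost all zero. The other two are the
\emph{curl relation} and the \emph{bubble slide}:
\begin{align}
(E\eps)\circ(T^{-1}F)\circ(E\eta')&=t^{-1}\sum_{r\ge0}x^r\circ(Eb_r),
\label{e:curl}\\
\OO(u)E&=\frac{(u-x)^2}{(u-x^+)(u-x^-)}\circ\big(E\,\OO(u)\big).\label{e:slide}
\end{align}
Here $x^\pm$ is defined in the same way as $i^\pm$.

\begin{Lemma}\label{l:heis}
The morphisms $\sigma:=c(x)^{-1}\rho(T)$ and $\zeta:=-t\,c(x)\eta'$ have the
following properties.
\begin{enumerate}
\item $x\sigma-\sigma x=\bar x\sigma-\sigma\bar x=\eta\eps$.
\item $\Sigma_k(\sigma,\eta,\eps,x)$ is invertible.
\item $\sigma\zeta+\sum_rx^r\eta b_r=0$ and
$\sum_rb_ru^r+\eps(u-x)^{-1}\zeta=\OO(u)^{-1}$.
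\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), rotate the last relations in \eqref{e:hecke}. Rotating
$c(x_2)T^{-1}=Tc(x_1)$, which also follows from \eqref{e:hecke}, gives
$\sigma=\rho(T^{-1})c(x)^{-1}$. So the matrix in (2) differs from the one in (H3)
by an invertible diagonal matrix. Finally, $\sigma\zeta=-t\rho(T^{-1})\eta'$, and
$\rho(T^{-1})\eta'=(F\omega)\circ\eta$, where $\omega$ is the left side of
\eqref{e:curl}. Hence (3) restates \eqref{e:curl} and \eqref{e:grass}.
\end{proof}

\subsection{The Kac-Moody 2-category}\label{s:km}
Let $I$ be a set with a fixed-point-free permutation $i\mapsto i^+$, whose inverse
is $i\mapsto i^-$. The associated Kac-Moody algebra $\g$ has weight lattice
$X=\bigoplus_{i\in I}\Z\Lambda_i$, with $\langle h_i,\Lambda_j\rangle=\delta_{i,j}$
and simple roots $\alpha_i=2\Lambda_i-\Lambda_{i^+}-\Lambda_{i^-}$. For $i\ne j$,
put
\[
P_{ij}(u,v):=(u-v)^{\delta_{j,i^+}},\qquad Q_{ij}(u,v):=P_{ij}(u,v)P_{ji}(v,u),
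\]
and put $Q_{ii}:=0$. We use Rouquier's presentation of $\UU(\g)$. It is the one
verified in \cite{BSW}, and \cite{Bkm} relates it to that of Khovanov and Lauda.

A \emph{2-representation} of $\UU(\g)$ consists of categories $\R_\lambda$,
functors $E_i:\R_\lambda\to\R_{\lambda+\alpha_i}$ and
$F_i:\R_\lambda\to\R_{\lambda-\alpha_i}$, and natural transformations
\[
y:E_i\to E_i,\qquad\psi_{ij}:E_jE_i\to E_iE_j,\qquad
\eta_i:\Id\to F_iE_i,\qquad\eps_i:E_iF_i\to\Id
\]
subject to three axioms. Axiom (KM1) says that $\eta_i$ and $\eps_i$ define an
adjunction. Write $1_{\bi}$ for the identity of $E_{\bi}:=E_{i_d}\cdots E_{i_1}$.
Then (KM2) is
\begin{align}
(y_2\psi-\psi y_1)1_{ij}&=(\psi y_2-y_1\psi)1_{ij}=\delta_{i,j}1_{ij},
\label{e:q1}\\
\psi^21_{ij}&=Q_{ij}(y_1,y_2)1_{ij},\label{e:q2}\\
(\psi_2\psi_1\psi_2-\psi_1\psi_2\psi_1)1_{\bi}&=\delta_{i_1,i_3}
\frac{Q_{i_1i_2}(y_3,y_2)-Q_{i_1i_2}(y_1,y_2)}{y_3-y_1}\,1_{\bi}.\label{e:q3}
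\end{align}
Define $\rho(\psi_{ij}):E_iF_j\to F_jE_i$ as in \eqref{e:rot}, using $\eta_j$ and
$\eps_j$. Axiom (KM3) says that, on each $\R_\lambda$,
\begin{equation}\label{e:km3}
\rho(\psi_{ij})\ \ (j\ne i)\qquad\text{and}\qquad
\Sigma_{\langle h_i,\lambda\rangle}\big(\rho(\psi_{ii}),\eta_i,\eps_i,y\big)
\qquad\text{are invertible.}
\end{equation}

\section{Heisenberg module categories}

From now on, $\R$ is a locally finite Abelian or Schurian module category over
$\Heis_k$.

\subsection{Eigenfunctors}\label{s:eigen}
The functors $E$ and $F$ are sweet. By \S\ref{s:ab}, every dot acts locally
finitely on $GV$ for every word $G$ in $E,F$ and every $V\in\R$. Taking generalized
eigenspaces of $x$ and $\bar x$ gives $E=\bigoplus_{i\in\kk}E_i$ and
$F=\bigoplus_{i\in\kk}F_i$. The \emph{spectrum} of $\R$ is
$I:=\{i\in\kk\mid E_i\ne0\}$. In the quantum case $0\notin I$, as $x$ is
invertible.

For $i\ne j$, the operator $x-\bar x$ is invertible on $F_jE_i$ and on $E_iF_j$.
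Since $(x-\bar x)\eta=0$ and $\eps(x-\bar x)=0$, the only non-zero components of
$\eta$ and $\eps$ are of the form $\eta_i:\Id\to F_iE_i$ and $\eps_i:E_iF_i\to\Id$.
The zigzag identities restrict to these components, so they define an adjunction
$(E_i,F_i)$. The second adjunction restricts in the same way. Hence $E_i$ and $F_i$
are sweet.

On a word in the eigenfunctors we may evaluate power series in the dots, centered
at their eigenvalues. On finitely generated objects, these series and the
projections onto eigenspaces agree with polynomials in the dots, so
\eqref{e:rules} extends to them. In particular, write
\[
T_{ij}:E_jE_i\to E_iE_j,\qquad\sigma_{ij}:E_iF_j\to F_jE_i
\]
for the indicated components of $T$ and $\sigma$. Then
\begin{equation}\label{e:comp}
\rho(T_{ij})=c(x)\sigma_{ij}.
\end{equation}

\subsection{Bubbles and weights}
Let $L\in\R$ be irreducible. The series $\OO(u)$ acts on $L$ by a scalar series
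$\OO_L(u)$ with leading term $u^k$. By Lemma~\ref{l:heis}(1), evaluating
$x,\sigma,\eta,\eps$ on $L$ gives a system $\cS(L)$ with $A=EFL$, $B=FEL$ and
$V=L$. Its generalized eigenspaces are $A_i=E_iFL$ and $B_i=FE_iL$.

\begin{Lemma}\label{l:L}
The series $\OO_L$ is a rational function, and $\cS(L)$ has type $\OO_L^{-1}$. All
zeros and poles of $\OO_L$ in $\kk$ belong to $I$.
\end{Lemma}

\begin{proof}
Let $f:=\OO_L^{-1}$ and $v\in L$. Lemma~\ref{l:heis}(3) says that
\begin{equation}\label{e:gen}
\iota(v):=\big(\zeta v,\,[f]_{\ge0}v\big)\in M
\qquad\text{satisfies}\qquad\pi\iota(v)=0,\quad\phi\iota(v)=fv.
\end{equation}
So $f$ is rational and $fL\subseteq\phi(\ker\pi)$. By Lemmas~\ref{l:heis}(2) and
\ref{l:type}, the system has type $f$. If $i\notin I$, then $A_i=B_i=0$, so
$\cS(L)_i$ has type $1$. Comparing with Lemma~\ref{l:local} gives $\ord_if=0$.
\end{proof}

Define the \emph{weight} of $L$ to be the divisor of $\OO_L$:
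\[
\wt(L):=\sum_{i\in I}(\ord_i\OO_L)\Lambda_i\in X:=\bigoplus_{i\in I}\Z\Lambda_i.
\]
Let $\R_\lambda$ be the Serre subcategory of objects whose irreducible subquotients
all have weight $\lambda$. Irreducible objects of different weights have different
central characters, so they lie in different blocks. Thus $\R$ is the direct sum of
the $\R_\lambda$ in the locally finite case, and their product in the Schurian
case.

\begin{Lemma}\label{l:wt}
The set $I$ is stable under $i\mapsto i^\pm$. For $i\in I$, the functors $E_i$ and
$F_i$ send $\R_\lambda$ to $\R_{\lambda+\alpha_i}$ and $\R_{\lambda-\alpha_i}$,
respectively.
\end{Lemma}

\begin{proof}
Let $L$ be irreducible, and let $L'$ be an irreducible subquotient of $E_iL$. As
$x-i$ is nilpotent on $E_iL$, the bubble slide \eqref{e:slide} shows that each
coefficient of $\OO(u)$ has a single eigenvalue on $E_iL$, found by setting $x=i$.
Therefore
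\[
\frac{\OO_{L'}(u)}{\OO_L(u)}=\frac{(u-i)^2}{(u-i^+)(u-i^-)}.
\]
For each $i\in I$, such a pair $L,L'$ exists by Lemma~\ref{l:dev}(1). Since
$i^\pm\ne i$, each of $i^\pm$ is a zero or pole of $\OO_L$ or of $\OO_{L'}$, and so
lies in $I$. The displayed formula now says that $\wt(L')=\wt(L)+\alpha_i$. For a
subquotient of $F_iL$, the mate of \eqref{e:slide} gives the reciprocal formula.
Lemma~\ref{l:dev}(1) extends both conclusions to all objects of $\R_\lambda$.
\end{proof}

So \S\ref{s:km} applies to the spectrum $I$, and defines $\g$ and $\UU(\g)$.

\begin{Remark}
In \cite{BSW} the weight is also described through the minimal polynomials $m_L$
of $x$ on $EL$ and $n_L$ of $\bar x$ on $FL$, using the formula $\OO_L=n_L/m_L$. We
do not need this formula, but it follows from Lemma~\ref{l:L}. Let $J$ be the ideal
of all $g\in\kk[u]$ with $gL\subseteq\ker\pi$. This condition means $g(x)\eta_L=0$,
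so $J=m_L\kk[u]$ by adjunction. On the other hand, $\phi$ is the identity on
$L[u]$, and $pfv\mapsto p\cdot\iota(v)$ is inverse to $\phi|_{\ker\pi}$. So $J$
consists of the $pf$ with $p\in\kk[u]$ and $p(x)\zeta_L=0$, and $J=n_Lf\kk[u]$ by
the second adjunction. Comparing monic generators gives $m_L=n_Lf$.
\end{Remark}

\subsection{The main isomorphism}

\begin{Lemma}\label{l:iso}
Let $i\in I$, $\lambda\in X$ and $h:=\langle h_i,\lambda\rangle$. The natural
transformations $\sigma_{ij}$ for $j\ne i$ and
$\Sigma_h(\sigma_{ii},\eta_i,\eps_i,x)$ are invertible on $\R_\lambda$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{l:dev}(2), it is enough to evaluate them on an irreducible
$L\in\R_\lambda$. By Lemmas~\ref{l:L} and \ref{l:local}, the system $\cS(L)_i$ has
type $(u-i)^{-h}$. So its matrix $\Sigma_h$ is invertible by Lemma~\ref{l:type}.

It remains to decompose this matrix along $F=\bigoplus_jF_j$. By
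Lemma~\ref{l:heis}(1), a component $E_iF_j\to F_{j'}E_i$ of $\sigma$ with $j\ne j'$
commutes with $\bar x$, so it is zero. The cups and caps in the matrix involve only
$j=i$. Hence the matrix is the direct sum of the maps in the statement.
\end{proof}

\subsection{Heisenberg to Kac-Moody}

\begin{Theorem}\label{t:main}
There is a unique 2-representation of $\UU(\g)$ on $(\R_\lambda)_{\lambda\in X}$ in
which $E_i,F_i,\eta_i,\eps_i$ are as in \S\ref{s:eigen}, the dot on $E_i$ is
$y:=\kappa_i^{-1}(x-i)$, and
\begin{equation}\label{e:psi}
\psi_{ij}:=\begin{cases}
-\kappa_i\,(T_{ii}+q^{-1})\,\ell(x_2,x_1)^{-1}&\text{if $j=i$,}\\
(q\kappa_i)^{-1}\,T_{ij}\,(x_2-x_1)&\text{if $j=i^+$,}\\
-T_{ij}\,(x_2-x_1)\,\ell(x_1,x_2)^{-1}&\text{if $j\ne i,i^+$.}
\end{cases}
\end{equation}
\end{Theorem}

\begin{proof}
The inverses in \eqref{e:psi} exist as power series, since $\ell(i,j)\ne0$ for
$j\ne i^+$. The functors shift weights correctly by Lemma~\ref{l:wt}, and (KM1) was
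shown in \S\ref{s:eigen}. Uniqueness holds because the images of all generators are
prescribed. Two axioms remain.

\medskip\noindent\emph{The quiver Hecke relations.}
Let $H$ be the affine Hecke algebra on $d\le3$ strings. It is free over its
(Laurent) polynomial subalgebra $\Pol$, with basis $\{T_w\mid w\in\SG_d\}$, and
$Z:=\Pol^{\SG_d}$ is central. Fix an $\SG_d$-orbit $\Omega\subseteq I^d$, and let
$\widehat Z$ be the completion of $Z$ at the corresponding maximal ideal. The
algebra $\widehat H:=H\otimes_Z\widehat Z$ acts on
$\bigoplus_{\bi\in\Omega}E_{\bi}$, and it is free over
\[
\widehat{\Pol}:=\Pol\otimes_Z\widehat Z
=\bigoplus_{\bi\in\Omega}\kk[\![y_1,\dots,y_d]\!]1_{\bi}.
\]
So the central element $\Delta:=\prod_{a\ne b}(x_a-x_b)\ell(x_a,x_b)$ is not a zero
divisor in $\widehat H$. The formulae \eqref{e:psi} define elements of
$\widehat H$, and it suffices to check \eqref{e:q1}--\eqref{e:q3} in
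$\widehat H[\Delta^{-1}]$.

The intertwiners $\Phi_r:=T_r(x_{r+1}-x_r)-c(x_{r+1})$ satisfy the classical
relations (cf.\ \cite[\S5]{Lus})
\[
\Phi_rg=s_r(g)\Phi_r,\qquad
\Phi_r^2=\ell(x_r,x_{r+1})\ell(x_{r+1},x_r),\qquad
\Phi_1\Phi_2\Phi_1=\Phi_2\Phi_1\Phi_2,
\]
where $g\in\widehat{\Pol}$ and $s_r$ is the simple transposition. (The first two
follow directly from \eqref{e:hecke}. The difference of the two sides of the third
has no $T_{w_0}$-term and intertwines $\Pol$ by the longest element $w_0$, so it
vanishes on comparing terms of maximal length.) Put $\ell_{ij}(u,v):=\ell(u,v)$ for
$i\ne j$ and $\ell_{ii}(u,v):=\ell(v,u)$. Define $S_r$ by
\[
S_r1_{\bi}:=-\Phi_r\,\ell_{i_ri_{r+1}}(x_r,x_{r+1})^{-1}1_{\bi}.
\]
Then $S_rg=s_r(g)S_r$ and $S_r^2=1$. Also $S_1S_2S_1=S_2S_1S_2$, since on $1_{\bi}$
both sides equal $-\Phi_1\Phi_2\Phi_1\prod_{a<b}\ell_{i_ai_b}(x_a,x_b)^{-1}1_{\bi}$.

We have $T_{ij}(x_2-x_1)=(\Phi+\delta_{i,j}c(x_2))1_{ij}$. For $j=i$, use
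$c(x_2)+q^{-1}(x_2-x_1)=-\ell(x_2,x_1)$, and for $j=i^+$, use
$\ell(x_1,x_2)1_{ij}=q\kappa_i(y_2-y_1)1_{ij}$. Then \eqref{e:psi} becomes
\[
\psi_r1_{\bi}=\begin{cases}
(y_{r+1}-y_r)^{-1}(1-S_r)1_{\bi}&\text{if $i_r=i_{r+1}$,}\\
S_r\,P_{i_ri_{r+1}}(y_r,y_{r+1})1_{\bi}&\text{if $i_r\ne i_{r+1}$.}
\end{cases}
\]
These are the formulae of the polynomial representation of the quiver Hecke algebra
\cite[\S2.3]{KL1}, \cite[\S3.2]{Rou}, and the usual verification applies.
Relations \eqref{e:q1} and \eqref{e:q2} are immediate. If $i_1=i_2=i_3$, then
\eqref{e:q3} is the braid relation for Demazure operators. If $i_1\ne i_3$, it
follows on moving the factors $P$ to the right; when two colors agree, the product
of these factors is symmetric in the corresponding variables. If $\bi=(i,j,i)$ with
$i\ne j$, then $\psi_2\psi_1\psi_21_{\bi}$ and $\psi_1\psi_2\psi_11_{\bi}$ equal
\[
(y_3-y_1)^{-1}\big(Q_{ij}(y_a,y_2)-P_{ij}(y_3,y_2)P_{ji}(y_2,y_1)S_1S_2S_1\big)
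1_{\bi}
\]
for $a=3$ and $a=1$, respectively. This proves (KM2).

\medskip\noindent\emph{The inversion relations.}
We show that the maps in \eqref{e:km3} differ from those in Lemma~\ref{l:iso} by
invertible factors. For $j\ne i$, we have $\psi_{ij}=T_{ij}\,g(x_1,x_2)$ for an
invertible power series $g$, and $T_{ij}x_1=x_2T_{ij}$. By \eqref{e:rules} and
\eqref{e:comp},
\[
\rho(\psi_{ij})=g(x,\bar x)\,c(x)\,\sigma_{ij},
\]
which is invertible.

For $j=i$, solve \eqref{e:psi} for $T_{ii}$ and substitute
$\psi_{ii}x_1=x_2\psi_{ii}-\kappa_i$ from \eqref{e:q1}. This gives
\[
\kappa_iT_{ii}=\begin{cases}
\psi_{ii}x_2-x_2\psi_{ii}+\psi_{ii}&\text{in the degenerate case,}\\
q\,\psi_{ii}x_2-q^{-1}x_2\psi_{ii}&\text{in the quantum case.}
\end{cases}
\]
Rotating, we obtain in both cases
\[
\sigma_{ii}=\gamma\,\rho(\psi_{ii}),\qquad\text{where }
\gamma:=-\kappa_i^{-1}c(x)^{-1}\ell(\bar x,x).
\]
As $\ell(u,u)=-c(u)$, the endomorphism $\gamma$ of $F_iE_i$ is invertible and
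satisfies $\gamma x^r\eta_i=\kappa_i^{-1}x^r\eta_i$. Moreover, the powers of $x$
and of $y$ are related by an invertible triangular matrix of scalars. So for either
sign of $h$, the matrix $\Sigma_h(\sigma_{ii},\eta_i,\eps_i,x)$ is obtained from
$\Sigma_h(\rho(\psi_{ii}),\eta_i,\eps_i,y)$ by applying $\gamma$ to the summand
$F_iE_i$ of the target and an invertible scalar matrix to $\Id^{\oplus|h|}$. Now
Lemma~\ref{l:iso} gives (KM3).
\end{proof}

Together with Lemma~\ref{l:wt}, this proves Theorem~\ref{t:A}.

\end{document}
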